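\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\bN}{\mathcal{N}}
\DeclareMathOperator{\Csp}{CSP}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\blk}{blk}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}

\title{A complexity dichotomy for all first-order reducts\\ of the Interval and Block Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Constraint Satisfaction Problems (CSPs) whose variables range over increasing $d$-tuples of rationals and whose relations, of any arity, are first-order definable from the order. We prove that each such problem is in P or NP-complete, with the border predicted by the Bodirsky--Pinsker conjecture. One algorithm solves all the tractable cases. In particular, we classify all constraint languages first-order definable in Allen's Interval Algebra, the Rectangle Algebra or the $r$-dimensional Block Algebra, without requiring any basic relation to be present. The same holds for the first-order reducts of $r$ generic linear orders.
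\end{abstract}

\section{Introduction}

Qualitative reasoning about time and space asks whether partial information on the relative position of some objects is consistent. The objects are intervals in the Interval Algebra \cite{Allen}, and axis-parallel boxes in the Rectangle and Block Algebras \cite{Block}. Consistency is NP-complete in each of these formalisms, so the interest lies in their fragments. For the Interval Algebra, Nebel and B\"urckert \cite{NB} found the maximal tractable class ORD-Horn, and Krokhin, Jeavons and Jonsson \cite{KJJ} classified all sets of binary relations.

Relations of higher arity lead to infinite-domain \emph{constraint satisfaction problems} (CSPs). Bodirsky and K\'ara \cite{BK} proved a dichotomy between P and NP-complete for the languages first-order definable in $(\Q;<)$. Bodirsky, Jonsson, Martin and Mottet \cite{BJMM} proposed to transfer it along primitive positive interpretations. They stated a dichotomy for the languages definable in the Interval Algebra that contain the relations $\mathsf s$ and $\mathsf f$, with analogues for boxes. Their later article with Semani\v{s}inov\'a \cite{Products} reports an error in the proof of the transfer lemma. It obtains the dichotomies above $\mathsf s,\mathsf f$, and above the basic relations of the Block Algebra, by classifying the first-order expansions of the algebraic powers of $(\Q;<)$. These are the strongest results for arbitrary arity that we know, and they assume that the language can express the order of the endpoints. That article also raises the question of arbitrary reducts of these powers, and lists the reducts of two generic linear orders as open.

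We remove the assumption, in every dimension. For any language on increasing $d$-tuples of rationals that is definable from the order, the CSP is in P unless the language pp-constructs $K_3$, in which case it is NP-complete (Theorem~\ref{thm:main}). This confirms the Bodirsky--Pinsker conjecture \cite{BPP,BOP} for these languages and answers both questions. We do not use the earlier classifications.

The algorithm runs nested singleton tests on a finite sample and solves linear equations modulo $2$ at the innermost level. Sampling is due to \cite{BMT}. Singleton tests on samples were applied to temporal CSPs by Mottet \cite{Mottet} and Zhuk \cite{Zhuk}. Closest to our algorithm is that of Bodirsky and Grzywaczyk \cite{BG}, who nest such tests, and combine their certificates by polymorphisms, to study fixed-point definability over finitely many copies of $(\Q;<)$. Our proof shows that two levels of nesting pay for the removal of one dimension. The main difficulty is that a reduct need not express either the order or the equality of endpoints, so both must be recovered from its polymorphisms.

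Section~\ref{sec:prelim} contains the preliminaries. In Section~\ref{sec:class} we state our principal lemma and derive the classifications from it. Sections~\ref{sec:structure} and~\ref{sec:fix} prove the lemma.

\section{Preliminaries}
\label{sec:prelim}

Let $\bB$ be a structure with finitely many relations. The problem $\Csp(\bB)$ asks whether a given conjunction of atomic formulas is satisfiable in $\bB$. A \emph{first-order reduct} of a structure has the same domain and relations that are first-order definable in it. A \emph{polymorphism} of $\bB$ is a homomorphism $f\colon\bB^n\to\bB$. Its \emph{minors} are the maps $f^\mu(x_1,\dots,x_m)=f(x_{\mu(1)},\dots,x_{\mu(n)})$, for $\mu\colon[n]\to[m]$. We say that $\bB$ \emph{pp-constructs} $K_3$ if some structure with a primitive positive interpretation in $\bB$ is homomorphically equivalent to the triangle. In this case $\Csp(\bB)$ is NP-hard.

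Call $\bB$ \emph{projective} if one can assign to each $n$-ary polymorphism $f$ an index $\xi(f)\in[n]$ so that $\xi(f^\mu)=\mu(\xi(f))$, and so that $\xi(f)$ depends only on the restriction of $f$ to a fixed finite subset of the domain. Such a $\xi$ is a uniformly continuous minor-preserving map to the projections, whence the following.

\begin{fact}[\cite{BOP}]\label{fact:hard}
A countable $\omega$-categorical structure that is projective pp-constructs $K_3$.
\end{fact}

\subsection{The Interval and Block Algebras}

Write $\Q^{(d)}$ for the set of strictly increasing $d$-tuples of rationals. A relation on $\Q^{(d)}$ is \emph{order-definable} if it is first-order definable in $(\Q;<)$ in terms of the entries, or equivalently invariant under $\Aut(\Q):=\Aut(\Q;<)$. Structures with such relations are $\omega$-categorical. The Interval Algebra $\mathcal{IA}$ has domain $\Q^{(2)}$, and its thirteen basic relations are the orbits of pairs of intervals. The Block Algebra $\mathcal{BA}_r$ has domain $(\Q^{(2)})^r$, and each of its basic relations prescribes a basic relation of $\mathcal{IA}$ on every axis. The Rectangle Algebra is $\mathcal{BA}_2$.

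\subsection{Networks and systems}

Fix $k\geq3$ and a finite set $V$ of variables. A \emph{scope} is a non-empty set of at most $k$ variables. A \emph{network} $\bN$ gives each variable $v$ a domain $X_v=\Q^{(d_v)}$, where $d_v\geq0$, and each scope $E$ a relation $P_E\subseteq\prod_{v\in E}X_v$ invariant under $\Aut(\Q)$. A \emph{solution} is an assignment satisfying every $P_E$.

Let $X$ be the disjoint union of the $X_v$. We call its elements \emph{points} and their entries \emph{atoms}. A \emph{coordinate} is a pair $a=(v,i)$ with $i\in[d_v]$, and $x_a$ is the $i$th atom of $x\in X_v$. The \emph{type} of a tuple of points records their variables and all comparisons between their atoms. We write $\sim$ for equality of types. For maps, $f\sim g$ means that corresponding tuples of values have equal types.

We regard a network as a many-sorted structure with one sort for each variable. Thus a polymorphism is a family of maps $X_v^n\to X_v$, which may depend on $v$, preserving every $P_E$. Homomorphisms and projectivity are defined accordingly. Projectivity is invariant under homomorphic equivalence.

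A \emph{system} $R$ consists of a finite non-empty set $R_E$ of assignments on each scope $E$, such that $R_E$ projects onto $R_D$ whenever $D\subseteq E$. It is a system \emph{in} $\bN$ if $R_E\subseteq P_E$ for all $E$.
\begin{itemize}
\item $R$ has \emph{level} $0$ if there are sets $O_E\subseteq R_E$ of odd size such that, for $D\subseteq E$, a tuple lies in $O_D$ exactly when it has an odd number of extensions in $O_E$.
\item $R$ has \emph{level} $n+1$ if for every $E$ and $t\in R_E$ it has a subsystem $R[t]$ of level $n$ with $R[t]_E=\{t\}$.
\end{itemize}
By induction, level $n+1$ implies level $n$, and level $n$ is preserved by finite unions, by products, and by applying a map to the values of each variable. (At level $0$, take products of the $O_E$, or their images counted modulo $2$.) In particular, if $f$ is a polymorphism and $R^1,\dots,R^m$ are systems of level $n$ in $\bN$, then so is $f(R^1,\dots,R^m)$.

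\subsection{Canonical maps}

We shall often use \emph{compactness}: if conditions on the types of finite tuples of values can be met by a polymorphism on every finite set, then one polymorphism meets them all. This follows from K\"onig's lemma, since every countable linear order embeds in $\Q$.

Fix finite sets of parameters $K_1,\dots,K_n\subseteq\Q$, empty unless stated otherwise. The product of their pointwise stabilisers in $\Aut(\Q)$ acts on each $X_v^n$. A family of maps from orbits of this action to $\Q$ is \emph{canonical} if, for all members $\phi,\psi$, the comparison between $\phi(\bar x)$ and $\psi(\bar y)$ is unchanged when one group element is applied to both $\bar x$ and $\bar y$. A polymorphism is canonical if the family of its coordinate maps is.

\begin{fact}[\cite{BPT,BP}]\label{fact:can}
For every polymorphism $f$ there is a polymorphism $g$, canonical over $K_1,\dots,K_n$, such that on each finite set $g\sim f(\gamma_1,\dots,\gamma_n)$ for some $\gamma_i\in\Aut(\Q)$ fixing $K_i$.
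\end{fact}

We say that $g$ is obtained by \emph{canonising} $f$. The open intervals into which $K_i$ divides $\Q$ are the \emph{lines} of argument $i$, and lines of different arguments count as different. An atom of argument $i$ is \emph{free} if it is not in $K_i$. A \emph{letter} is a symbol for a free atom of an argument, with a sign. The next lemma is a form of the canonical ordering theorem; compare \cite{RRSSS,BKL,BBM}.

\begin{lemma}\label{lem:words}
The members of a finite canonical family can be given words of a common length, whose entries are rational constants or letters, so that values compare as the evaluated words do lexicographically. The first entry is a constant, and the second is a letter unless the map is constant. If two evaluated words agree before some position, then at that position both have constants, or both have letters of the same sign and line.
\end{lemma}
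\begin{proof}
Let $\phi$ be a non-constant member. Whether a small move of some free atoms raises, lowers or keeps $\phi$ depends only on the directions of the move. Among the atoms that affect $\phi$, say that $i$ \emph{beats} $i'$ if moving $i$ in its raising direction and $i'$ in its lowering direction raises $\phi$. This move cannot keep $\phi$, for then moving $i$ slightly further would keep it too. So exactly one of $i,i'$ beats the other, and composing moves shows transitivity. Hence some $i$ beats all the others. Suppose its raising direction is upwards. If $\bar x_i<\bar x'_i$, we can pass from $\bar x$ to $\bar x'$, near the straight segment, by small moves that increase atom $i$ and change at most one other atom. Therefore $\phi(\bar x)<\phi(\bar x')$.

For another member $\psi$, let $\theta(\bar y)$ be the supremum of the $\bar x_i$ with $\phi(\bar x)\leq\psi(\bar y)$. If this is an end of the line for one $\bar y$, it is so for all, and one image lies wholly below the other. Otherwise $\theta(\bar y)$ is fixed by the stabiliser of $\bar y$, so it is an atom $\bar y_{i'}$ on the same line, with $i'$ independent of $\bar y$. Then $\phi(\bar x)$ and $\psi(\bar y)$ compare as $\bar x_i$ and $\bar y_{i'}$ whenever these differ.

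This gives the first two entries. For the rest, fix a first entry and a value $t$ of the second, make $t$ a parameter, and use induction on the number of free atoms. By canonicity the resulting words serve for every $t$. Pad with zeros.
\end{proof}

Maps with the same first entry form a \emph{block}. Their images have the same convex hull, while the hulls of different blocks are disjoint. The second entry is the \emph{leading letter}, and the atoms occurring in the word form the \emph{support}.

\section{The Classification}
\label{sec:class}

Everything follows from this lemma, which exchanges consistency for dimension.

\begin{lemma}\label{lem:main}
Let $\bN$ be a non-projective network containing a system of level $n+2$. Then there is a non-projective network $\bN'$ on the same variables which has a homomorphism to $\bN$, contains a system of level $n$, and has dimensions $d'_v\leq\max(d_v-1,0)$.
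\end{lemma}

\begin{theorem}\label{thm:main}
Let $\bB$ be a structure on $\Q^{(d)}$ with finitely many relations, all order-definable. If $\bB$ pp-constructs $K_3$, then $\Csp(\bB)$ is NP-complete. Otherwise $\Csp(\bB)$ is in P.
\end{theorem}
\begin{proof}
A satisfiable instance on variables $V$ has a solution with atoms in $L=\{1,\dots,d|V|\}$. So the problem is in NP, which gives the first statement.

Suppose $\bB$ does not pp-construct $K_3$, and let $k\geq3$ bound its arities. Turn an instance into a network by letting $P_E$ consist of the assignments on $E$ that satisfy all constraints within $E$. Every polymorphism of $\bB$ acts on this network, so the network is not projective, by Fact~\ref{fact:hard}. We accept if and only if it contains a system of level $2d$ with atoms in $L$.

A solution yields such a system, made of singletons. Conversely, given such a system, apply Lemma~\ref{lem:main} $d$ times. The final network has one-element domains and non-empty relations. It therefore has a solution, which maps to a solution of the instance.

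It remains to test, for fixed $n$, whether polynomial-size sets $R_E$ contain a system of level $n$. For $n=0$, delete tuples until all projections agree, and then look for the $O_E$ by Gaussian elimination modulo $2$. For $n+1$, repeatedly delete any $t\in R_E$ for which the test of level $n$ fails after $R_E$ is replaced by $\{t\}$. No tuple of a subsystem of level $n+1$ is ever deleted. If no set becomes empty, what remains is a system of level $n+1$. All this takes polynomial time.
\end{proof}

\subsection{The Interval Algebra}

The case $d=2$ reads as follows.

\begin{corollary}
If $\Gamma$ is any first-order reduct of $\mathcal{IA}$ with finitely many relations, then $\Csp(\Gamma)$ is in P or NP-complete.
\end{corollary}

\subsection{The $r$-dimensional Block Algebra}

The \emph{$r$th algebraic power} of $(\Q;<)$ is $\Q^r$ with the order and the equality of each axis. For $r=2$ it underlies the Cardinal Direction Calculus. By \emph{$r$ generic linear orders} we mean the Fra\"iss\'e limit of the finite sets with $r$ linear orders.

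\begin{corollary}
Let $\Gamma$ be a first-order reduct, with finitely many relations, of $\mathcal{BA}_r$, of the $r$th algebraic power of $(\Q;<)$, or of $r$ generic linear orders. Then $\Csp(\Gamma)$ is NP-complete if $\Gamma$ pp-constructs $K_3$, and is in P otherwise.
\end{corollary}
\begin{proof}
It suffices to find a homomorphically equivalent structure to which Theorem~\ref{thm:main} applies. In the first two cases, embed the $i$th axis into the interval $(i,i+1)$. This embeds $\Gamma$ into its substructure on $\Q^{(2r)}$, respectively $\Q^{(r)}$, whose relations are order-definable.

In the third case, let $<_i$ be a lexicographic order on $\Q^{(r)}$ that reads the $i$th entry first. Every finite set with $r$ linear orders embeds in $(\Q^{(r)};<_1,\dots,<_r)$. Hence quantifier-free definitions of the relations of $\Gamma$ define a structure on $\Q^{(r)}$ with the same finite substructures as $\Gamma$. By $\omega$-categoricity each embeds in the other.
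\end{proof}

\section{The Structure of a Network}
\label{sec:structure}

Fix $\bN$ as in Lemma~\ref{lem:main}. We may replace it by a homomorphically equivalent network in which $\sum_v d_v$ is least, subject to no $d_v$ increasing. Put $d=\max_v d_v$.

\subsection{The core}

We follow the construction of Mottet and Pinsker \cite{MP}. The canonical endomorphisms act on the finite set of types of pairs. Choose one, $e$, whose action is idempotent and has a range of least size. Call the types in this range \emph{reduced}, and call a set of points reduced if all its pairs have reduced type.

The finite reduced sets form an amalgamation class: amalgamate in $X$ and apply $e$. Its limit is a reduced set $C\subseteq X$ into which all reduced sets embed. The group $G$ of type-preserving permutations of $C$ is transitive on the finite tuples of each type. We may assume that $e(X)\subseteq C$, and $e$ preserves types on $C$. Polymorphisms with values in $C$ may be assumed to keep their values in $C$ after canonising or using compactness. A polymorphism defined only on $C$ is precomposed with $e$ before it is canonised.

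\begin{enumerate}
\item[(C1)] A canonical homomorphism $\pi\colon X\to C$ permutes the reduced types, by the choice of $e$. So some power $\pi^{-1}$ of $\pi$ inverts it on types of $C$, and every type of $C$ occurs in $\pi(C)$.
\item[(C2)] For each type occurring in $C$ there is a finite $Z\subseteq C$ such that this type occurs in every endomorphic image of $Z$ in $C$. Otherwise compactness and canonising would contradict (C1).
\item[(C3)] For each finite tuple $\bar z$ of $C$ and endomorphism $\alpha$ of $C$, some endomorphism maps $\alpha\bar z$ back to $\bar z$. Indeed, the property that this holds for all $\alpha$ depends only on the type of $\bar z$ and passes to subtuples. Every tuple has an image with this property, as there are finitely many types of each length. Now apply (C2).
\end{enumerate}

Apply Lemma~\ref{lem:words} to $e$. Write $\blk a$ for the first entry of the word at coordinate $a$, and $\supp a$ for its support, viewed as a set of coordinates.

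Suppose there were a canonical map $\iota$, from points with coordinate $a$ deleted back to $X$, such that deleting $a$ and applying $\iota$ preserves types on $C$. Then the relations $\iota^{-1}(P_E)$ would form an equivalent network of smaller total dimension. So no coordinate can be deleted in this way. In particular no coordinate $a$ of $e$ is constant. For otherwise we could put $\iota(y)_b=(\blk b,0)$ in the block of $a$ and $\iota(y)_b=(\blk b,y_b)$ elsewhere, embedding the lexicographic order in $\Q$.

Let $\lambda a$, the \emph{leader} of $a$, be the coordinate of the leading letter. Since $ee\sim e$, we have $\lambda\lambda=\lambda$. Call $a$ \emph{top} if $\lambda a=a$; its sign is then positive. A \emph{kind} is a non-empty set consisting of all top coordinates of a block. The words of $e$ describe the order on $C$ itself, which gives the following.

\begin{enumerate}
\item[(C4)] Let $x,y\in C$. If $\blk a\neq\blk b$, then $x_a$ and $y_b$ compare as their blocks do. In one block, their comparison is determined by that of $x_{\lambda a}$ and $y_{\lambda b}$ when these differ. If $x_a=y_b$, then the atoms of $x$ on $\supp a$ are those of $y$ on $\supp b$. Also $x_a=y_a$ if $x$ and $y$ agree on $\supp a$.
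\end{enumerate}

Applying this inside $e(X)$ shows that the leaders of a block lie in one kind, and that $i\in\supp a$ implies $\supp i\subseteq\supp a$.

\begin{lemma}\label{lem:top}
If $\supp a=\supp\lambda a$, then $a$ is top. For each canonical homomorphism $\pi\colon X\to C$, the leading letters at the top coordinates form a permutation of the top coordinates, which maps kinds to kinds.
\end{lemma}
\begin{proof}
Suppose $\supp a=\supp\lambda a$ and $a\neq\lambda a$. For each $b$, let $c_b\in\{-1,0,1\}$ be the sign of $y_b-x_a$, where $x,y\in C$ satisfy $y_{\lambda b}=x_{\lambda a}$. This is well defined, because the atoms of $x$ on $\supp a$ are then those of $y$ on $\supp\lambda b$. If there is no such pair, put $c_b=1$. We have $c_a=0$, so
\[\iota(y)_b=(\blk b,\ \pm y_{\lambda b},\ c_b,\ |c_b|\,y_b),\]
with the sign of the leading letter, does not use coordinate $a$. It preserves types on $C$, so $a$ could be deleted, a contradiction.

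Let $\ell j$ be the coordinate of the leading letter of $\pi$ at a top coordinate $j$; it exists by (C1). Some power of $\pi e$ is $\sim e$, so $j\mapsto\lambda\ell j$ permutes the top coordinates. Let $t(a)$ count the reduced types of pairs with $x_a=y_a$. As $\pi$ permutes the reduced types, $t(j)\leq t(\ell j)\leq t(\lambda\ell j)$. Summing over $j$ gives equality throughout. So on $C$ equality at $\lambda\ell j$ implies equality at $\ell j$. The two supports therefore coincide, and $\ell j$ is top. Finally, if $j,j'$ had one kind and $\ell j,\ell j'$ different kinds, then the comparison of $j$ with $j'$ would be constant on $\pi(C)$, contrary to (C1).
\end{proof}

Let $g\colon X^n\to C$ be a canonical polymorphism, with diagonal $\delta(x)=g(x,\dots,x)$. By (C1) the coordinates of a kind $\kappa$ lie in one block of $g$. Their leading letters are those of $\delta$, all taken from one argument, which we call the \emph{label} of $g$ at $\kappa$. Precomposing with $\delta^{-1}$ makes $g$ \emph{normal}, meaning that the leading letter at each top coordinate $j$ is $+j$.

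The \emph{colour} of a coordinate $a$ is the set of atoms $x_a$ with $x\in C$. Two colours are equal or disjoint, and $G$ is transitive on each. Let $A_\kappa$ be the union of the colours of a kind $\kappa$. Each of these is dense and unbounded in $A_\kappa$: add a point whose atoms all lie in the required interval, apply $e$, and return by an element of $G$.

Call $a$ \emph{minimal} if $\supp i=\supp a$ for all $i\in\supp a$. Every variable of positive dimension has a minimal coordinate. Minimal coordinates are top by Lemma~\ref{lem:top}, and by (C4) minimality depends only on the colour.

\subsection{Moving an initial segment to the front}

The operation $H_J$ below generalises the operation $\mathit{pp}$ of \cite{BK}. The first step of its construction adapts the interpolation arguments of \cite{BM,BB}; see also the cut-homotopies of \cite{BFHP}.

\begin{lemma}\label{lem:H}
Let $\kappa$ be a kind.
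\begin{enumerate}
\item[(a)] There is a normal binary polymorphism $g_\kappa$ with label $1$ at $\kappa$ and label $2$ at every other kind.
\item[(b)] The following holds for the order $<$ or for its reverse. For every initial segment $J$ of $A_\kappa$ there is a polymorphism $H_J$ of $C$ such that, for $j,j'\in\kappa$, we have $H_J(x,y)_j<H_J(x',y')_{j'}$ whenever
\[
\bigl(x_j\in J\text{ and }x_j<x'_{j'}\bigr)\quad\text{or}\quad\bigl(x_j,x'_{j'}\notin J\text{ and }y_j<y'_{j'}\bigr).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: a change of label.} A \emph{box} of side $N$ is a product $L_1\times\dots\times L_n$ of $N$-element subsets of $\Q$. A polymorphism $X^n\to C$ is canonical on the box if, on points with atoms in the respective $L_i$, it is $\sim$ to a canonical polymorphism into $C$. For $N\geq2d$ this determines a label at $\kappa$. By Fact~\ref{fact:can} and compactness, for given $n$ and $N$, every polymorphism is canonical on some sub-box of side $N$ of any sufficiently large box, with a bound independent of the polymorphism. A \emph{switch} of side $N$ is a binary polymorphism that is canonical, with different labels, on boxes $L\times K$ and $L'\times K$ of side $N$ with $L<L'$.

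Suppose there is no switch of side $N\geq2d$. Then, for $M$ large enough, any two boxes $L\times K$ and $L'\times K'$ of side $M$ on which a binary $h$ is canonical have the same label $\xi(h)$. To see this, choose $L''$ and $K''$ above all four sets. Shrink the six sets to size $N$ so that $h$ is canonical on each of
\[L\times K,\quad L''\times K,\quad L''\times K'',\quad L''\times K',\quad L'\times K'.\]
Consecutive labels agree, since otherwise $h$ or its transpose is a switch. Note that $\xi(h)$ depends only on a fixed finite set.

Now let $f$ have label $m$ on a box $L_1\times\dots\times L_n$ of side $M$, and let $\mu\colon[n]\to[2]$. Choose $\gamma_i\in\Aut(\Q)$ mapping $[M]$ onto $L_i$ and fixing all large rationals. The operation $f(\gamma_1x_{\mu(1)},\dots,\gamma_nx_{\mu(n)})$ has label $\mu(m)$ on $[M]^2$ and agrees with $f^\mu$ on large rationals. Hence $\xi(f^\mu)=\mu(m)$. So $m$ is determined by the binary minors of $f$, and $f\mapsto m$ preserves minors. After composing arbitrary polymorphisms with $e$, this makes $\bN$ projective.

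Thus there are switches of every side. Compactness and canonising give an $h$, canonical over $(\{0\},\emptyset)$, whose label at $\kappa$ for negative $x$ differs from that for positive $x$. By symmetry let these labels be $1$ and $2$, respectively. Call every kind with these two labels \emph{switched}. Precompose the second argument with a suitable $\delta^{-1}e$. Then $h(x,y)\sim h(x,ey)$, and for positive $x$ the leading letter at a coordinate $j$ of a switched kind is $+y_j$. The first property implies that leading $y$-letters are top, and that within a block they have one kind.

\emph{Step 2: iteration.} Take $n$ large, restrict $x$ to points with atoms in $[n]$, and put $h_c(x,y)=h(x-c-\frac12,y)$ for $0\leq c\leq n$. Compose operations in the second argument, so that $(ST)(x,y)=S(x,T(x,y))$. We view each composite $T$ as a finite canonical family of maps $y\mapsto T(x,y)_j$, indexed by \emph{slots} $(x,j)$. Up to $\sim$ these families form a finite semigroup. Let $T_0$ be an idempotent power of $h_0$, and $T_c$ an idempotent power of $T_{c-1}h_c$. Then $T_cT_n\sim T_n$. For the slots of a switched kind $\kappa'$ we have:
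\begin{enumerate}
\item[(i)] The slots of the points $x>c$ lie in one block $B_c$ of $T_c$, with leading letters $+y_j$. Every slot in $B_c$ is led by $+y_i$ for some $i\in\kappa'$.
\item[(ii)] If $x\leq b<x'$ and $b\leq c$, then the slots of $x$ and those of $x'$ lie in different blocks of $T_c$.
\end{enumerate}
Here inequalities on a point apply to all its atoms. Statement (i) follows from the two properties of $h$. For (ii), write $T_c=Sh_bS'$, where $S$ is a product of operations $h_{b'}$ with $b'<b$. After $h_b$, the comparison of each slot of $x$ with each slot of $x'$ is strict and independent of the second arguments. Each $h_{b'}$ keeps this property. Indeed, it leads $(x',j')$ by $+y_{j'}$, and it either puts $(x,j)$ in another block or leads it by some $+y_i$ with $i\in\kappa'$.

There is a set $L'\subseteq[n]$, large when $n$ is, and a canonical $g$, such that $T_n\sim g$ for $x$ over $L'$ and all $y$. By (ii), $g$ has label $1$ at $\kappa'$. Write its leading letter at $j$ as $\pm x_{\ell j}$, and call $x_{\ell j}$ the \emph{position} of $(x,j)$. Over $L'$ we have
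\begin{equation}\label{eq:absorb}
T_c(x,g(x,y))\sim g(x,y).
\end{equation}
Hence a slot whose position lies strictly between those of two slots of one block of $T_c$ belongs to that block. Also, slots in different blocks are ordered as $g$ orders them.

Choose $L''\subseteq L'$ so that each gap of $L''$, including the two unbounded ones, contains at least $2d$ elements of $L'$. Given a gap, choose $c$ with at least $d$ of these elements on each side. Consider the slots over $L''$.

A slot $(x,j)$ of position above $c$ lies between the slots of two points $z,z'>c$, taken in the two gaps next to its position. So it is in $B_c$ and is led by some $+y_i$. By (\ref{eq:absorb}), $x_{\ell i}$ also lies between $z$ and $z'$, whence $i=j$. Next take slots of positions $s<s'$ with $s\leq c$. The gap following $s$ contains points $z\leq b<z'$ with $b\leq c$. By (ii) the two slots cannot share a block, so they are ordered as by $g$.

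Finally substitute $\delta^{-1}x$ for $x$, where $\delta$ is now the diagonal of $g$, and move the atoms of any given finite set into $L''$. Then $g$ respects the strict order of the $x_j$. So we have obtained (b) on this finite set, for $<$ or its reverse according to the sign of $g$ at $\kappa$. One sign occurs for infinitely many $n$, and compactness gives (b).

\emph{Step 3: separating kinds.} Let $\kappa'\neq\kappa$. If $\kappa'$ is not switched, then one side of $h$ has different labels at $\kappa$ and $\kappa'$. Suppose it is switched. The points $\delta^{-1}x$ lie in $C$, so by Lemma~\ref{lem:top} and (C4) we can put $c$ between the positions of the two kinds. Then $T_c$ orders one kind by $x$ and the other by $y$. Compactness and canonising again give an operation with different labels. So for each $\kappa'\neq\kappa$ there is a normal operation with label $1$ at $\kappa$ and $2$ at $\kappa'$. If these are $g_1,\dots,g_m$, take $g_\kappa(x,y)=g_1(g_2(\cdots g_m(x,y)\cdots,y),y)$.
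\end{proof}

Arguments using $H_J$ will concern one kind at a time and are symmetric under reversal, so we write them for $<$. We write $H_{<p}$ and $H_{\leq p}$ for the evident segments.

\subsection{Recovering equality and order}

\begin{lemma}\label{lem:rigid}
Let $\kappa$ be a kind. Every polymorphism of $C$ preserves the relations $x_j=y_{j'}$, for $j,j'\in\kappa$. Moreover, $\kappa$ is either
\begin{itemize}
\item \emph{monotone}: every polymorphism of $C$ preserves the relations $x_j<y_{j'}$; or
\item \emph{loose}: $\kappa$ has one colour, and any finitely many of its atoms can be put in any order by an endomorphism.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\pi\colon X\to C$ be a canonical homomorphism. Lemma~\ref{lem:top}, applied to $g_\kappa(\pi,e)$, shows that the leading letters of $\pi$ permute $\kappa$. Since points are increasing tuples, there are two possibilities. Either the letter at each $j\in\kappa$ is $+j$, or the sign is negative and the $\kappa$-coordinates of each variable are taken in reverse order. In the latter case call $\pi$ a \emph{reversal}. We first treat endomorphisms.

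\emph{Case 1: there is no reversal.} We show that endomorphisms preserve the strict order. Slots are now pairs $(x,j)$ with $x\in X$ and $j\in\kappa$. For an interval $I$, let $[I]$ be the set of slots of points with all atoms in $I$. A set of slots is a \emph{front} if some homomorphism $X\to C$ puts it strictly before all other slots.

If $\alpha_1,\alpha_2,\dots$ witness finitely many fronts $F_1,F_2,\dots$, then $H_{J_1}(\alpha_1,H_{J_2}(\alpha_2,\cdots))$, for suitable $J_i$, witnesses all of $F_1,F_1\cup F_2,\dots$ at once. By compactness, arbitrary unions of fronts are fronts, and every chain of fronts has a single witness.

(1) \emph{If $\alpha\colon X\to C$ is canonical over some parameters and $I<I'$ are lines, then $\alpha$ puts $[I]$ before $[I']$.} Each of these sets lies in one block, and the two blocks differ. Suppose they are in the wrong order. Precomposing with self-embeddings of $\Q$ gives, for each $t$, a front $F_t$ containing $[(t,\infty)]$ and avoiding $[(-\infty,t]]$. Canonising a witness for the chain $\bigcup_{s\geq t}F_s$ gives a reversal.

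(2) \emph{No homomorphism $X\to C$ puts $(x,j)$ before $[I]$, where $I$ is an open interval below $x_j$ containing no atom of $x$.} Suppose one does. Shrink $I$ to $(a,b)$ with rational ends that are not atoms of $x$, and let $x$ have $m$ atoms below $a$. By translating and taking a union of fronts, one homomorphism puts $(x',j)$ before $[I]$ for all $x'$ with $m$ atoms below $a$ and the rest above $b$. Canonise it over $\{a,b\}$. By (1), these slots then precede $[(b,\infty)]$ too.

So for each $t$ there is a front $F_t$ that avoids $[(t,\infty)]$ and contains $(x',j)$ whenever $x'$ has exactly $m$ atoms $\leq t$. Canonise a witness for the chain $\bigcup_{s\leq t}F_s$. The result puts $(x,j)$ before $[I]$, so it is a reversal, a contradiction.

Now suppose an endomorphism $\alpha$ of $C$ has $\alpha(x)_j\geq\alpha(y)_{j'}$ although $x_j<y_{j'}$. Choose $\gamma\in G$ such that $\gamma e$ fixes $x$ and $y$, and canonise $\alpha\gamma e$ over their atoms to obtain $\beta$. Let $I$ be the line directly below $y_{j'}$. By (2), $\beta$ puts $(y,j')$ after $[I]$, and hence also $(x,j)$. Let $i$ be the first $\kappa$-coordinate for which it puts $(x,i)$ after $[I]$. Let $I'$ be an open interval directly below $x_i$ containing no atom of $x$, and put $\beta'=g_\kappa(\beta,e)$.

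For $z$ over $I$ and $z'$ over $I'$ of the same variable, the top atoms of $\beta'x$ and $\beta'z$ compare as those of $ex$ and $ez'$. For $\kappa$ this is the choice of $i$. For the other kinds it holds because $x\in C$ has no atom of another kind between $x_i$ and $y_{j'}$. By (C4) it then holds for all atoms. So by (C1), for each finite tuple $\bar z'$ over $I'$ there is a $\bar z$ over $I$ with $(ex,e\bar z')\sim(\beta'x,\beta'\bar z)$. The latter tuple is an endomorphic image of $(ex,e\bar z)$. By (C3), some endomorphism maps $(ex,e\bar z')$ to $(ex,e\bar z)$, where $(x,j)$ precedes all slots of $\bar z$. By compactness this contradicts (2) for $I'$.

\emph{Case 2: there is a reversal $\pi$.} Put $\alpha_c(z)=H_{<c}(z,\pi z)$. Suppose some variable has distinct first and last $\kappa$-coordinates $j$ and $j'$. In a finite set of its points in $C$, let $c$ be the least $j'$-atom, and count the $j$-atoms below $c$, with multiplicity. If the point $y$ with the largest $j$-atom has $y_j\geq c$, then $\alpha_c$ increases this count, since $\pi$ puts $(y,j)$ before every $(x,j')$. Repeating, we put all $j$-atoms before all $j'$-atoms, contrary to (C2). So each variable has at most one $\kappa$-coordinate. Consequently $\alpha_c$ keeps the atoms below $c$ in front and in their strict order, and reverses the strict order of the others.

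\emph{Equality.} Suppose an endomorphism separates a pair with $x_j=y_{j'}$. Take $Z$ from (C2) for the type of this pair, and replace it by an endomorphic image with as many $\kappa$-atoms as possible. We may assume that $x,y\in Z$. In Case~1, separating the pair increases the number of atoms. In Case~2, first apply $\alpha_c$ with $c=x_j$. By maximality this breaks no equality, and the common atom becomes the largest one, $c'$. By (C3), some endomorphism $\alpha'$ still separates the pair. Then $H_{<c'}(z,\alpha'z)$ increases the number of atoms. Both cases contradict maximality.

In Case~2 the maps $\alpha_c$ therefore act on atoms, by reversing final segments. Such reversals generate all permutations of a finite list. If there were two colours we could put one wholly before the other, contrary to (C2). So $\kappa$ is loose.

\emph{Higher arity.} If the pairs $(x^m,y^m)$, $m\in[n]$, all have one type, then $(f(\bar x),f(\bar y))$ is the image of $(x^1,y^1)$ under an endomorphism $f(\gamma_1,\dots,\gamma_n)$ with $\gamma_m\in G$. We reduce to this situation by inserting points. These may be chosen in $X$, and then brought into $C$ by $e$ and an element of $G$.

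If $x^m_j=y^m_{j'}$ for all $m$, let $z^m$ agree with $x^m$ on $\supp j$, and place its other atoms very near the support atoms, in the same way for all $m$. The types of $(x^m,z^m)$ and $(z^m,y^m)$ do not depend on $m$, so $f(\bar x)_j=f(\bar z)_j=f(\bar y)_{j'}$. In Case~1, if $x^m_j<y^m_{j'}$ for all $m$, pass in the same way through a point directly above $x^m_j$ and a point directly below $y^m_{j'}$.
\end{proof}

Polymorphisms therefore act on each colour of top coordinates. We write $f(r,s)$ for atoms $r,s$ of one such colour.

\subsection{Minimal colours}

A binary polymorphism $f$ \emph{refines} at $\kappa$ if $r<r'$ implies $f(r,s)<f(r',s')$ on $A_\kappa$. A minimal colour $\chi\subseteq A_\kappa$ \emph{splits} if some refining $f$ has $f(p,s)\neq f(p,s')$ for some $p,s,s'\in\chi$. By compactness it is enough to find, for fixed $p,s,s'$, such an $f$ that refines on any given finite set.

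\begin{lemma}\label{lem:split}
Let $\chi\subseteq A_\kappa$ be a minimal colour.
\begin{enumerate}
\item[(a)] If $\chi$ splits, then for each finite $Z\subseteq\chi$ some refining $f$ is injective on $Z^2$.
\item[(b)] Otherwise $\kappa$ is monotone, coordinates of colour $\chi$ have singleton supports, and $G$ is transitive on increasing tuples from $\chi$ of each length. Moreover, for $p\in A_\kappa$ and $r\in\chi$, the value $H_{\leq p}(r,s)$ is independent of $s$ if $r\leq p$, and $H_{\leq p}(s,r)$ is the same for all $s>p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $f_0$ and $p$ witness splitting. Put $s\approx s'$ if $f_0(p,\gamma s)=f_0(p,\gamma s')$ for all $\gamma\in G$. This is a $G$-invariant equivalence on $\chi$ with more than one class. Suppose $x_j\approx y_j$ with $x_j\neq y_j$. By minimality and (C4), $x$ and $y$ share no atom on $\supp j$. The equivalence $e(x)_j\approx e(y)_j$ on $X_v$ is $\Aut(\Q)$-invariant and depends only on the support. So it relates $y$, and hence $x$, to every small move of $x$. It then relates all points, and $\approx$ has one class, a contradiction. Thus $\approx$ is equality. Any collision of a refining $f$ on $Z^2$ can now be removed, without creating others, by passing to $f_0(\gamma f(x,y),\gamma'y)$ for suitable $\gamma,\gamma'\in G$.

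(b) Suppose $\kappa$ is loose. On a finite set, make $p$ the largest atom by an endomorphism $\beta$, apply $H_{<\beta p}(\beta x,y)$, and reorder the values so that the result refines. This shows that $\chi$ splits. So $\kappa$ is monotone.

Given $J$, let $J'$ be the initial segment generated by the values $H_J(r,s)$ with $r\in J$. Then $H_{J'}(H_J(x,y),x)$ refines, and for $r\in J$ it separates $(r,s)$ from $(r,s')$ whenever $H_J$ does. This proves the claim about $H_{\leq p}(r,s)$.

Suppose the support of a coordinate of colour $\chi$ is not a singleton. Its members are minimal, hence top, and their atoms determine one another. If one of them is outside $\kappa$, then $g_\kappa$ depends on $y$ there, and so also on $\chi$. If all lie in $\kappa$, choose $J$ to contain one support atom of a point $x$ but not another. Then $H_J(x,y)$ depends on $y$ at the latter, hence at the former, and the refining operation above depends on $y$ throughout the support. In both cases $\chi$ would split.

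As supports are singletons, two increasing tuples from $\chi$ can be matched by an element of $\Aut(\Q)$ and remain matched after applying $e$. This gives transitivity. Finally, given $s,s'>p$ and a finite set, some $\gamma\in G$ fixes $s,s'$ and moves the $\kappa$-atoms of that set above $p$. Then $H_{\leq p}(\gamma y,x)$ refines on the set, so $H_{\leq p}(s,r)=H_{\leq p}(s',r)$.
\end{proof}

Let $\chi\subseteq A_\kappa$ be a minimal colour that does not split, and let $p\in\chi$. The \emph{pattern} of a tuple $\bar z$ of atoms $\geq p$ in $A_\kappa$ has $1$ where $z_i=p$ and $0$ elsewhere. A polymorphism \emph{realises} a Boolean function $b$ if on such tuples its value is $p$ when $b$ of the pattern is $1$, and is above $p$ otherwise. The three cases below correspond to the operations $\min$, $\mathit{mi}$ and $\mathit{mx}$ of \cite{BK}.

\begin{lemma}\label{lem:bool}
One of $x\vee y$, $x\wedge y$ and $x\oplus y\oplus z$ is realised.
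\end{lemma}
\begin{proof}
Let $f$ be a polymorphism of $C$. After composing with an element of $G$, we have $f(p,\dots,p)=p$. We claim that if $f(\bar z)\leq p$, then $f$ is constant on the pattern of $\bar z$. By monotonicity this pattern is non-zero. Using a common upper bound, it suffices to treat $\bar z,\bar z'$ with $z_i=z_i'=p$ or $p<z_i<z_i'$ for each $i$, where one of $f(\bar z),f(\bar z')$ is at most $p$.

Fix $s<s'$ in $\chi$ and a finite set. Define $\phi(x,y)$ by substituting in $f$ the variable $x$ where $z_i=p$, and $\gamma_iy$ elsewhere. Here $\gamma_i\in G$ maps $(s,s')$ to $(z_i,z_i')$ and the $\kappa$-atoms of the finite set above $p$. On this set $\phi(r,\cdot)>p$ for $r>p$, so
\[H_{<p}\bigl(x,H_{\leq p}(\phi(x,y),x)\bigr)\]
refines there. If $f(\bar z)\neq f(\bar z')$, it separates $(p,s)$ from $(p,s')$. Since $\chi$ does not split, the claim follows.

So $f$ has a least value on tuples $\geq p$, attained exactly on some set of non-zero patterns. Moving this value to $p$ realises a non-zero function $b_f$ with $b_f(0,\dots,0)=0$. Suppose every $b_f$ is a projection. Its index can then be read from the equalities $f(\bar z)=f(p,\dots,p)$ on $\{p,q\}^n$, for a fixed $q>p$, and $\bN$ is projective. Hence some realised function is not essentially unary.

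The realised functions form a clone. By Post's classification \cite{Post}, a Boolean clone with such a function contains $\vee$, $\wedge$, majority or $x\oplus y\oplus z$. The constant $0$ is realised by an element of $G$ that raises $p$, and majority with $0$ gives $\wedge$.
\end{proof}

\section{Removing a Dimension}
\label{sec:fix}

Let $R$ be a system of level $n+2$ in $\bN$. After applying $e$, its points lie in $C$. Call two top coordinates \emph{twins} if they are equal in every tuple of $R$ containing both. The systems $W$ in the next two lemmas lie in the closure of $R$ under the polymorphisms of $C$. By Lemma~\ref{lem:rigid}, twins remain equal throughout this closure.

\subsection{Finding a lowest set}

The sets $F$ below play the part of the free sets of \cite{BK}.

\begin{lemma}\label{lem:low}
Let $U$ be a non-empty subset of a kind $\kappa$. There are a system $W$ of level $n$, an atom $p$ and a non-empty set $F\subseteq U$ of one colour $\chi$, such that in $W$ all values of $F$ are at most $p$ and all values of $U\setminus F$ are above $p$. If $\chi$ is minimal, all values of $F$ equal $p$. If moreover $\chi$ splits, the members of $F$ are twins.
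\end{lemma}
\begin{proof}
Let $p$ be the least value of $U$ in $R$, let $\chi$ be its colour, and let $U_0$ consist of the members of $U$ that take the value $p$. For $a\in U_0$, let $R^a$ be a subsystem of level $n+1$ in which $a$ is always $p$. The final choice of $p$ may differ from this one.

\emph{$\chi$ is not minimal.} With $U_0=\{a_1,\dots,a_m\}$, the system $H_{\leq p}(R^{a_1},\cdots H_{\leq p}(R^{a_m},R)\cdots)$ puts all values of $U_0$ below all values of $U\setminus U_0$. Take $F=U_0$.

\emph{$\chi$ splits.} For each two coordinates of colour $\chi$ that are not twins, choose a tuple $t_i$ of $R$ in which they differ. Form $f_m(\cdots f_1(R,R[t_1])\cdots,R[t_m])$, where each $f_i$ refines and is injective on the atoms of colour $\chi$ involved. This system has level $n+1$. In it, coordinates of colour $\chi$ that are not twins have no common value. The least value of $U$ still has colour $\chi$, so the set $F$ of members of $U$ taking it consists of twins. Pass to a subsystem of level $n$ in which one of them always takes it.

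In the remaining cases Lemma~\ref{lem:bool} applies.

\emph{$\vee$ is realised.} Combine all the $R^a$ with it, and take $F=U_0$.

\emph{$\wedge$ is realised.} Fix $a\in U_0$, and let $F$ consist of the members of $U$ that are always $p$ in $R^a$. For each $b\in U\setminus F$, take a subsystem of $R^a$ of level $n$ in which $b$ is always above $p$. Combine these with $R^a$ by $\wedge$.

\emph{$x\oplus y\oplus z$ is realised by $m$.} We may assume that $m$ is canonical over $\{p\}$ in each argument. To achieve this, choose $\gamma\in G$ so that $\gamma e$ fixes a point with atom $p$, canonise $m(\gamma e,\gamma e,\gamma e)$, and restore $m(p,p,p)=p$ by an element of $G$. The same function is still realised. Indeed, the support of $p$ is a singleton, so $\gamma e\beta$ preserves comparisons with $p$ on $C$ whenever $\beta\in\Aut(\Q)$ fixes $p$. Note also that on $A_\kappa$ the value of $m$ is below $p$ as soon as one argument is. This follows from monotonicity, on comparing with a tuple of one $p$ and two large atoms.

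Let $R^*_E$ be the closure of $R_E$ under $m$. Let $U'\supseteq U$ consist of the coordinates in $\kappa$ that are never below $p$ in $R$. Fix $a\in U_0$, and let the sets $O_E$ witness that $R^a$ has level $0$. Combine by $m$ the tuples of $O_E$ and two copies of every tuple of $R_E$, obtaining $u_E\in R_E^*$.

In $u_E$ the coordinates of $\kappa\setminus U'$ are below $p$. A coordinate in $U'$ of a variable $v$ equals $p$ if it does so in an odd number of elements of $O_{\{v\}}$, and is above $p$ otherwise. These comparisons with $p$ do not depend on $E$, and $a$ equals $p$. Let $Y\subseteq C$ be the set of points with these comparisons. By (C4), the points of $Y$ for one variable lie in one orbit of the stabiliser of $p$ in $\Aut(\Q)$. The operation $m$ preserves $Y$. Also $m(t,t,u)$ and $m(u,t,t)$ lie in $Y$ for $t$ from $R^*$ and $u\in Y$.

It suffices to find a system of level $n+1$ in which each tuple has the type of a tuple of $R^*$ over $Y$. For then we apply $e$, fix a value for the variable of $a$, and let $F$ consist of the members of $U$ that equal $p$ in $Y$. The obstacle is that the $u_E$ need not agree on common variables. We shall overwrite their contribution.

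Let $D$ be a scope of size at most two. A \emph{comparison} is a pair of coordinates of $D$, and the \emph{tie set} of a tuple on $D$ is the set of comparisons in which it has equality. By Lemma~\ref{lem:words}, a strict comparison in $m(z^1,z^2,z^3)$ is decided by the first entry at which two words differ. This entry is a pair of constants, or a strict comparison in one $z^i$, to which we say it \emph{traces back}. For arguments over $Y$ the words are fixed. So both the tracing and the tie set of the result depend only on the tie sets of the arguments.

Put $\delta(x)=m(x,x,x)$. Choose $r$ such that, for all $D$, the map $\delta^r$ is idempotent on tie sets and, for each tie set that it fixes, the partial map $\sigma$ tracing comparisons back through $\delta^r$ is idempotent. Put $M=\delta^{r-1}m$ and
\[q(x,u)=\delta^r M\bigl(M(x,x,u),M(x,x,u),M(u,x,x)\bigr).\]
This operation has the following property.
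\begin{itemize}
\item[$(*)$] If $x$ and $u$ over $Y$ have the same tie set, fixed by $\delta^r$, then each strict comparison in $q(x,u)$ traces back to $x$ or to constants.
\end{itemize}
Indeed, a comparison $c$ not decided by constants traces through $\delta^r$ to $\sigma c$. Through $M$ this traces to $\sigma c$ again, in some argument $i$. Through the $i$th inner term it therefore goes to argument $i$ once more, and that argument is $x$.

Among the tuples of $R_D^*$ over $Y$ whose tie set is fixed by $\delta^r$, choose $x_D$ with the fewest ties. Let $z\in R^*_D$ be over $Y$. A strict comparison of $x_D$ is strict in $q(x_D,x_D)$, where it traces back to the first argument or to constants. It is therefore strict in $q(x_D,z)$, since a tie there would give ties along the whole of the same path. The tie set of $q(x_D,z)$ is fixed by $\delta^r$, so by minimality it equals that of $x_D$. Hence $(*)$ applies to the outer operation in $q(x_D,q(x_D,z))$, whatever $z$ is.

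The tuple $x_D$ is a term in $m$ applied to tuples $t\in R_D$. Applying the same term to the systems $R[t]$ gives a system of level $n+1$, inside $R^*$, whose only tuple on $D$ is $x_D$. List these systems for all $D$, each twice in succession, and take their product. For a tuple $(t_1,\dots,t_s)$ of the product on a scope $E$, define the \emph{true run} by
\[z_0=u_E,\qquad z_i=q(t_i,z_{i-1}).\]
Each $z_i$ lies in $R^*_E$ and is over $Y$. The \emph{formal run} starts instead from the tuple whose atoms are all $0$. It evaluates each occurrence of $m$ by the words used in the true run, followed by a fixed embedding of the lexicographic order in $\Q$. These words depend only on the orbits of the arguments. Therefore the formal result at $v$ depends only on $t_1(v),\dots,t_s(v)$, and not on $E$.

By induction, every tie of the true run is a tie of the formal run. A strict comparison has the same outcome in both runs if it is decided by constants, or traces back to one that has the same outcome. By $(*)$, after the two steps belonging to $D\subseteq E$ the runs have the same type on $D$, and later steps preserve this. So the two results have the same type on $E$. The formal results are thus an image of the product, and they form the required system of level $n+1$.
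\end{proof}

A system \emph{decides} a pair of coordinates if their comparison is the same in all its tuples.

\begin{lemma}\label{lem:decide}
There is a system $W$ of level $n$ that decides every pair containing a minimal coordinate.
\end{lemma}
\begin{proof}
For $U\subseteq\kappa$ we construct, by induction, a system $W_U$ that decides all such pairs in $U$, and in which equal coordinates of $U$ with a splitting colour are twins. Put $W_\emptyset=R$. Otherwise take $W,p,F$ from Lemma~\ref{lem:low} and put
\[W_U=H_{\leq p}(W,W_{U\setminus F}).\]
This places $F$ below $U\setminus F$ and keeps the strict comparisons within $U\setminus F$. The equalities of minimal coordinates within $F$, and within $U\setminus F$, also persist. For a splitting colour they are between twins, and for the other colours Lemma~\ref{lem:split}(b) applies.

Now form $g_{\kappa_1}(W_{\kappa_1},\cdots g_{\kappa_m}(W_{\kappa_m},R)\cdots)$ over all kinds. At each kind, each $g_{\kappa_i}$ or its transpose refines. So the strict comparisons of each $W_\kappa$ on $\kappa$ persist. So do its equalities of minimal coordinates, either because they are between twins or because the colour does not split.

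Finally, let $a$ be minimal and $b$ be any coordinate of its block. If $a$ and $\lambda b$ differ, (C4) decides the pair $a,b$. If they are equal, the comparison is that of $\lambda b$ and $b$ within one point.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}

Let $S$ be the set of minimal coordinates and take $W$ from Lemma~\ref{lem:decide}. As $k\geq3$, the decided comparisons form a linear quasi-order on $S$ and place each other coordinate in one of its gaps. Choose points $x^v\in X_v$ that realise all these comparisons. The supports of minimal coordinates lie in $S$, and $e$ preserves the types of tuples of $W$. Hence $e$ preserves these comparisons, and we may assume that $x^v\in C$.

Let $K$ be the set of atoms of the $x^v$ at $S$, and let $Y_v$ be the orbit of $x^v$ under the stabiliser of $K$ in $\Aut(\Q)$. Choose $\gamma\in G$ so that $e'=\gamma e$ fixes every $x^v$. For the same reason as above, $e'$ maps $Y_v$ into $Y_v\cap C$.

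Let $\rho$ delete the coordinates in $S$, and let $X'_v=\rho(X_v)$. Define $\iota\colon X'_v\to Y_v$ by restoring the atoms of $x^v$ at $S$ and sending each other atom into its gap of $K$, using one fixed order-embedding of $\Q$ for each gap. The relations $\iota^{-1}(P_E)$ form a network $\bN'$ of the required dimensions, and $\iota$ is a homomorphism to $\bN$. The map $\iota\rho$ preserves the types of tuples of $W$ and of tuples over the $Y_v$. In particular, $\rho(W)$ is a system of level $n$ in $\bN'$.

It remains to show that $\bN'$ is not projective. Let $f$ be a polymorphism of $\bN$. By (C3) there is an endomorphism $\varepsilon$ of $C$ such that $f^*=\varepsilon ef$ satisfies $f^*(x^v,\dots,x^v)=x^v$ for all $v$. We choose $\varepsilon$ to depend only on the values $f(x^v,\dots,x^v)$.

Then $f^*$ preserves each $Y_v\cap C$. It keeps the atoms at $S$, by Lemma~\ref{lem:rigid}. If a top coordinate outside $S$ shares its kind with a member of $S$, then this kind has at least two colours and is monotone. So top coordinates stay in their gaps, and by (C4) all coordinates do.

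Consequently $\rho f^*(e'\iota,\dots,e'\iota)$ is a polymorphism of $\bN'$. This assignment commutes with minors, and the restriction of the result to a finite set depends only on the restriction of $f$ to a fixed finite set. If $\bN'$ were projective, $\bN$ would be too. \qed

\section{Final Remarks}

Theorem~\ref{thm:main} leaves no hypothesis on the language or the dimension for the Interval and Block Algebras. It does not settle the wider problem, highlighted in \cite{Products}, of classifying all structures interpretable in $(\Q;<)$. There the domain may consist of several orbits, as it does for the Directed Interval Algebra, and the class includes every finite structure. Our proof uses that each variable ranges over a single orbit, both in defining labels and in passing from endomorphisms to polymorphisms in Lemma~\ref{lem:rigid}. The exponent in our running time also grows with the dimension and the arity, and we have made no attempt to optimise it.

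\end{document}
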